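\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Taylor--Couette flow]{A short proof of nonlinear asymptotic stability\\ for 2D Taylor--Couette flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, He and Li proved that the Taylor--Couette flow with angular velocity $A+B/r^2$ in the annulus $1<r<R$ is stable under vorticity perturbations of size $\nu^{1/2}|B|^{1/2}R^{-2}$ in a weighted Sobolev norm, and that the non-radial part of the perturbation decays like $\exp(-c\nu^{1/3}|B|^{2/3}R^{-2}t)$. We prove their theorem by one energy estimate at the level of $L^2$. The multiplier is a finite sum of copies of the convolution with $1/\sinh$ in the variable $\log r$. Each copy has a positive commutator of rank one with the rotation, and the sum yields both enhanced dissipation and inviscid damping. No resolvent estimate, derivative estimate or bootstrap is needed. The proof requires smallness only in $L^2$ and places no restriction on $\nu$, $B$ or $R$.
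\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

A laminar flow at high Reynolds number stretches its perturbations into thin filaments. Their velocity then decays, which is called inviscid damping, and viscosity removes them quickly, which is called enhanced dissipation. We study these two effects for the 2D Navier--Stokes equations
\[
\partial_t\omega+v\cdot\nabla\omega=\nu\Delta\omega,\qquad \operatorname{div}v=0,\qquad \omega=\operatorname{curl}v,
\]
in the annulus $\Omega_R=\{1<|x|<R\}$.

\subsection{The Taylor--Couette flow}
The velocity $(Ar+B/r)(-\sin\theta,\cos\theta)$ is a steady solution with vorticity $2A$. We assume $B\neq0$, which excludes rigid rotation. With the Navier boundary conditions of \cite{AHL}, the perturbation $w=\omega-2A$ and its stream function $\varphi$ satisfy
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\partial_tw-\nu\Delta w+\Big(A+\frac B{r^2}\Big)\partial_\theta w
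+\frac1r(\partial_r\varphi\,\partial_\theta w-\partial_\theta\varphi\,\partial_rw)=0,\\
&\Delta\varphi=w,\qquad w|_{r=1,R}=\varphi|_{r=1,R}=0 .
\end{aligned}
\right.
\end{equation}
We write $\bar w$ for the average of $w$ in $\theta$.

\subsection{Stability at high Reynolds number}
The threshold problem asks how small a perturbation must be, in terms of $\nu$, for the linear decay to persist; see the survey \cite{BGM}. For plane Couette flow without walls, Bedrossian, Vicol and Wang \cite{BVW} showed that the size $\nu^{1/2}$ suffices in Sobolev spaces. Masmoudi and Zhao \cite{MZ1} reduced the regularity to a logarithm of a derivative of the vorticity, and obtained the size $\nu^{1/2}|\log\nu|^{-1}$ in $L^2$. For smooth perturbations they reached $\nu^{1/3}$ in \cite{MZ2}. In a channel the exponent $1/2$ was obtained by resolvent estimates in \cite{CLWZ} for no-slip walls, and by an energy method in \cite{BHIW} for Navier walls; see also \cite{AB}.

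For \eqref{eq:NS} the exponent $1/2$ is due to An, He and Li \cite{AHL}, who use the resolvent method. Their estimates are also the basis of the recent work \cite{LWW} on flows with buoyancy. The exterior of a disk is treated in \cite{LZZ}.

\subsection{Main theorems}
Norms on $\Omega_R$ are taken with respect to area. The constants $C,c,c_0>0$, and those implied by $\lesssim$, are absolute. In particular they do not depend on $\nu>0$, $A\in\mathbb R$, $B\ne0$ or $R>1$.

\begin{theorem}\label{thm:lin}
Let $w$ solve \eqref{eq:NS} without the quadratic term, with $w(0)\in L^2(\Omega_R)$. Then for all $t\ge0$
\begin{equation}\label{eq:main}
\begin{aligned}
\|w(t)-\bar w(t)\|_{L^2}&\le Ce^{-c\nu^{1/3}|B|^{2/3}R^{-2}t}\|w(0)-\bar w(0)\|_{L^2},\\
\|\bar w(t)\|_{L^2}&\le\|w(0)\|_{L^2}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:nl}
If $\|w(0)\|_{L^2(\Omega_R)}\le c_0\nu^{1/2}|B|^{1/2}R^{-2}$, then the solution of \eqref{eq:NS} is global and satisfies \eqref{eq:main} for all $t\ge0$.
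\end{theorem}

Since $R^3/r^3\ge1$, the quantity $E(0)$ below is at least $\|w(0)\|_{L^2}$. So Theorem \ref{thm:nl} contains the main result of \cite{AHL}.

\begin{corollary}[{\cite[Theorem 1.3]{AHL}}]\label{cor:AHL}
Suppose that
\begin{align*}
E(0)&:=R\|w(0)\|_{L^2_\theta H^1_r}+R^{-2}(\log R)^{-3/2}\|r^2w(0)\|_{L^2}+R^3\|r^{-3}w(0)\|_{L^2}\\
&\le c_0\nu^{1/2}|B|^{1/2}R^{-2}.
\end{align*}
Then the solution of \eqref{eq:NS} is global, and for all $t\geq 0$
\[
\|w(t)-\bar w(t)\|_{L^2}\le Ce^{-c\nu^{1/3}|B|^{2/3}R^{-2}t}E(0),\qquad \|\bar w(t)\|_{L^2}\le CE(0).
\]
\end{corollary}

\begin{remark}
The further hypotheses $\nu\le\nu_0$ and $\log R\lesssim\nu^{-1/3}|B|^{1/3}$ of \cite{AHL} are not needed. The area measure is the one used in the proofs of \cite{AHL}, where the Fourier coefficients are multiplied by $r^{1/2}$. That paper also has a version in which the angular modes are summed in $\ell^1$ \cite[Theorem 6.5]{AHL}. We recover it in Appendix \ref{app:l1}, which is not used for the results above.
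\end{remark}

\subsection{Ideas of the proof and relation to earlier arguments}
The proof in \cite{AHL} rests on four resolvent estimates, a Gearhart--Pr\"uss type theorem, a separate damping estimate for the linear evolution, and a bootstrap over the angular modes. We replace all of this by one choice of test function.

\subsubsection{A commutator of rank one}
In the variable $y=\log(r/R)$, let $S$ be the singular integral with kernel $1/\sinh(z-y)$. It is a bounded Fourier multiplier, and its commutator with $e^{2y}$ is positive and has rank one. Let $e_l$ be a Dirichlet sine function. If we test the equation with a multiplier built from $e_lSe_l$, the rotation term produces exactly the square of the $l$-th sine coefficient of $rw$. The test function vanishes on the walls, so there are no boundary terms.

\subsubsection{One multiplier for both effects}
On the angular mode $k$, we sum these multipliers over the radial frequencies $\lambda\le N=(|B|/\nu)^{1/3}$ with the weight
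\[
\frac1N+\frac{|k|}{k^2+\lambda^2}.
\]
The first term gives enhanced dissipation and the second gives inviscid damping. The sum is bounded because the integral of the weight over $[0,N]$ is at most $1+\pi/2$. Frequencies above $N$ are controlled by the viscosity.

\subsubsection{The nonlinear estimate}
We divide the multiplier by $k$, so that it gains one derivative in $\theta$. The nonlinear terms then need only H\"older's inequality and one-dimensional Sobolev inequalities. What cannot be absorbed has the form $\|\nabla w\|^2$ times the energy, and $\|\nabla w\|^2$ is integrable in time by the enstrophy identity. Gronwall's lemma finishes the proof.

\subsubsection{Sources}
The closest earlier argument is that of Bedrossian, He, Iyer and Wang \cite{BHIW}. In a channel they obtain inviscid damping from the operator with kernel $G_k(y,z)/(y-z)$, where $G_k$ is the Dirichlet Green's function. Expanding $G_k$ in sines shows that the second term of our weight gives a truncated annular version of their operator. They obtain enhanced dissipation from an additional hypocoercive functional involving $\partial_yw$, and they assume more than $2/3$ of a derivative along the channel. Their result also covers shear flows near Couette flow, which we do not consider.

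The two terms of our weight correspond to the bounded Fourier multipliers used in domains without walls \cite{BVW,DWZ}. The principle that a bounded operator with a positive commutator gives time-integrated decay goes back to Putnam and Kato; see \cite{Kato}. Up to a factor $r^{1/2}$, the sines in $\log r$ are the weighted eigenfunctions of \cite{AHL}. The enstrophy identity is used to control the gradient of the mean vorticity in \cite{MZ1}. What is added here is the truncated sum of rank-one commutators in the annulus, and the gain of a derivative in $\theta$ that closes the estimate in $L^2$.

\section{\textbf{Reduction of the perturbation equation}}

Put $L=\log R$, $I=(-L,0)$, $\kappa=\nu/|B|$ and
\[
\rho=e^y,\qquad\text{so that}\qquad R^{-1}\le\rho\le1\quad\text{on }I.
\]
With $\sigma=\operatorname{sgn}B$ and $\tau=|B|R^{-2}t$, define
\[
(\tilde w,\tilde\varphi)(\tau,y,\theta)=B^{-1}(R^2w,\varphi)(t,\,Re^y,\,\sigma\theta+At).
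\]
We drop the tildes and write $t$ for $\tau$. Then \eqref{eq:NS} becomes
\begin{equation}\label{eq:strip}
\rho^2\partial_tw+\partial_\theta w-\kappa\Delta w=F:=\varphi_\theta w_y-\varphi_yw_\theta,
\qquad \Delta\varphi=\rho^2w,
\end{equation}
on the strip $I\times\mathbb S^1$, with $w=\varphi=0$ on its boundary. From now on $\nabla=(\partial_y,\partial_\theta)$ and $\Delta=\partial_y^2+\partial_\theta^2$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(dy\,d\theta/2\pi)$, or of $L^2(I)$ for functions of $y$ alone. The $L^2(\Omega_R)$ norm of the original vorticity is $\sqrt{2\pi}\,|B|R^{-1}\|\rho w\|$. The hypothesis of Theorem \ref{thm:nl} therefore gives
\begin{equation}\label{eq:small}
\varepsilon:=\|\rho w(0)\|\le c_0\kappa^{1/2}R^{-1},
\end{equation}
and the exponential in \eqref{eq:main} becomes $e^{-c\kappa^{1/3}t}$.

The term $F$ is transport by a divergence-free field, so $\langle F,w\rangle=0$. This gives the enstrophy identity
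\begin{equation}\label{eq:enstrophy}
\|\rho w(t)\|^2+2\kappa\int_0^t\|\nabla w\|^2\,ds=\varepsilon^2 ,
\end{equation}
which also holds for the linear equation. The second bound in \eqref{eq:main} follows at once.

By \eqref{eq:enstrophy} and elliptic regularity, $\nabla\varphi\in L^\infty_tH^1$. Hence the standard Galerkin and Gronwall arguments for the 2D Navier--Stokes equations \cite[Chapter III]{Temam} apply to data of any size. For every $w(0)\in L^2$ there is a unique global solution, depending continuously on $w(0)$, with
\[
w\in C_tL^2\cap L^2_{t,\mathrm{loc}}H^1_0,\qquad \partial_tw\in L^2_{t,\mathrm{loc}}H^{-1}.
\]
In this class, mollification in time gives $\frac d{dt}\langle w,Tw\rangle=2\RE\langle\partial_tw,Tw\rangle$ whenever $T$ is bounded and self-adjoint on $L^2$ and bounded on $H^1_0$. This justifies all energy identities below. It remains to prove the first bound in \eqref{eq:main}.

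The Fourier coefficients in $\theta$ satisfy
\begin{equation}\label{eq:mode}
\rho^2\partial_tw_k+ikw_k-\kappa(w_k''-k^2w_k)=F_k,\qquad \varphi_k''-k^2\varphi_k=\rho^2w_k .
\end{equation}
We set $\|\phi\|_k^2=\|\phi'\|^2+k^2\|\phi\|^2$. The functions
\[
e_l(y)=\sqrt{2/L}\,\sin(\lambda_ly),\qquad \lambda_l=\pi l/L,\qquad l\ge1,
\]
form an orthonormal basis of $L^2(I)$, and $\|\phi\|_k^2=\sum_l(k^2+\lambda_l^2)|\langle\phi,e_l\rangle|^2$ for $\phi\in H^1_0(I)$.

\section{\textbf{Commutator estimates}}

\subsection{The basic operator}
For $\phi\in L^2(I)$ and $y\in I$ let
\[
S\phi(y)=\mathrm{p.v.}\int_I\frac{\phi(z)}{\sinh(z-y)}\,dz .
\]

\begin{lemma}\label{lem:S}
The operator $S$ is skew-adjoint on $L^2(I)$, with norm at most $\pi$. If $\phi\in H^1_0(I)$, then $(S\phi)'=S\phi'$. For all $\phi\in L^2(I)$,
\begin{equation}\label{eq:rankone}
\RE\langle\phi,S(\rho^2\phi)\rangle=\Big|\int_I\rho\,\phi\,dy\Big|^2 .
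\end{equation}
\end{lemma}

\begin{proof}
Extend $\phi$ by zero. Since $\int_{\mathbb R}\frac{\sin\xi z}{\sinh z}\,dz=\pi\tanh\frac{\pi\xi}2$, the operator $S$ is the Fourier multiplier $i\pi\tanh\frac{\pi\xi}2$ followed by restriction to $I$. This gives the first two assertions. By skew-adjointness, the left side of \eqref{eq:rankone} equals $\frac12\langle\phi,(S\rho^2-\rho^2S)\phi\rangle$. The kernel of this commutator is
\[
\frac{e^{2z}-e^{2y}}{\sinh(z-y)}=2e^ye^z. \qedhere
\]
\end{proof}

\subsection{The multiplier}
For $k\ne0$ and $N>0$ define the finite, possibly empty, sum
\[
M\phi=M_{k,N}\phi=\sum_{\lambda_l\le N}\gamma(\lambda_l)\,e_l\,S(e_l\rho^2\phi),
\qquad \gamma(\lambda)=\frac1N+\frac{|k|}{k^2+\lambda^2}.
\]
By Lemma \ref{lem:S}, $\rho^2M$ is skew-adjoint. Because of the outer factor $e_l$, the operator $M$ maps $H^1_0(I)$ into itself.

\begin{lemma}\label{lem:M}
Let $\phi,\psi\in H^1_0(I)$ satisfy $\psi''-k^2\psi=\rho^2\phi$. Then
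\begin{gather}
\|M\phi\|\le6\|\rho^2\phi\|,\qquad \|M\phi\|_k\le18\|\phi\|_k+12N\|\rho\phi\|,\label{eq:Mupper}\\
\RE\langle\phi,M\phi\rangle\ge N^{-1}\|\rho\phi\|^2+\tfrac12k^2\|\psi\|_{L^\infty}^2-8N^{-3}\|\phi\|_k^2 .\label{eq:Mlower}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|e_l\|_{L^\infty}^2=2/L$. Since $\gamma$ is decreasing,
\[
\frac{2\pi}L\sum_{\lambda_l\le N}\gamma(\lambda_l)\le2\int_0^N\gamma\,d\lambda\le2+\pi<6 .
\]
This proves the first bound in \eqref{eq:Mupper}. In $(M\phi)'$ the derivative falls either on $\rho^2\phi$ or on one of the two factors $e_l$, and in the latter case it costs at most $N$. Hence $\|M\phi\|_k\le6\|\rho^2\phi\|_k+12N\|\rho^2\phi\|$, and \eqref{eq:weight} gives the second bound.

Let $a_l=\langle\rho\phi,e_l\rangle$. Applying \eqref{eq:rankone} to $e_l\phi$ gives
\[
\RE\langle\phi,M\phi\rangle=\sum_{\lambda_l\le N}\gamma(\lambda_l)|a_l|^2 .
\]
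For $\lambda>N$ we have $\gamma(\lambda)\le2/N\le2N^{-3}\lambda^2$. So the terms missing from this sum add up to at most $2N^{-3}\|\rho\phi\|_k^2\le8N^{-3}\|\phi\|_k^2$. The complete sum is
\[
\sum_{l\ge1}\gamma(\lambda_l)|a_l|^2=N^{-1}\|\rho\phi\|^2+|k|H^2,
\qquad H^2:=\sum_{l\ge1}\frac{|a_l|^2}{k^2+\lambda_l^2}.
\]
Finally, $\|\psi\|_k^2=-\langle\rho\phi,\rho\psi\rangle\le H\|\rho\psi\|_k\le2H\|\psi\|_k$. By \eqref{eq:agmon},
\[
k^2\|\psi\|_{L^\infty}^2\le\tfrac12|k|\,\|\psi\|_k^2\le2|k|H^2 ,
\]
and \eqref{eq:Mlower} follows.
\end{proof}

\section{\textbf{Enhanced dissipation and inviscid damping}}

Fix $k\ne0$ and a parameter $1\le m\le|k|$. The main theorems use only $m=1$; the choice $m=|k|$ appears in Appendix \ref{app:l1}. With $N=(m/\kappa)^{1/3}$ and $M=M_{k,N}$, define
\begin{gather*}
p_k=100\,w_k+\frac{im}kMw_k,\qquad \cE_k=\langle\rho^2w_k,p_k\rangle,\\
\cD_k=\kappa\|w_k\|_k^2+\kappa^{1/3}m^{2/3}\|\rho w_k\|^2+mk^2\|\varphi_k\|_{L^\infty}^2 .
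\end{gather*}
The three terms of $\cD_k$ express viscosity, enhanced dissipation and inviscid damping. The map $w_k\mapsto\rho^2p_k$ is self-adjoint, so $\cE_k$ is real. By \eqref{eq:Mupper},
\begin{equation}\label{eq:equiv}
94\|\rho w_k\|^2\le\cE_k\le106\|\rho w_k\|^2 .
\end{equation}

\begin{proposition}\label{prop:lin}
Solutions of \eqref{eq:mode} satisfy
\[
\frac d{dt}\cE_k+\cD_k\le2\RE\langle F_k,p_k\rangle .
\]
\end{proposition}

\begin{proof}
Pair \eqref{eq:mode} with $p_k$ and take the real part. The time derivative gives $\frac12\frac d{dt}\cE_k$. Since $m=\kappa N^3$, the bound \eqref{eq:Mlower} shows that the rotation term is
\[
m\RE\langle w_k,Mw_k\rangle\ge\kappa N^2\|\rho w_k\|^2+\tfrac12mk^2\|\varphi_k\|_{L^\infty}^2-8\kappa\|w_k\|_k^2 .
\]
We integrate the viscous term by parts, using $p_k\in H^1_0(I)$. By \eqref{eq:Mupper} and Young's inequality, it is at least
\begin{align*}
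100\kappa\|w_k\|_k^2-\kappa\|w_k\|_k\|Mw_k\|_k
&\ge82\kappa\|w_k\|_k^2-12\kappa N\|w_k\|_k\|\rho w_k\|\\
&\ge10\kappa\|w_k\|_k^2-\tfrac12\kappa N^2\|\rho w_k\|^2 .
\end{align*}
Since $\kappa N^2=\kappa^{1/3}m^{2/3}$, these two lower bounds add up to at least $\frac12\cD_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take $m=1$ and $F=0$. By \eqref{eq:equiv}, $\frac d{dt}\cE_k+\frac1{106}\kappa^{1/3}\cE_k\le0$. Integrate in time and sum over $k\ne0$.
\end{proof}

\section{\textbf{Nonlinear stability}}

Take $m=1$, so that $N=\kappa^{-1/3}$ for every $k$. Put
\begin{gather*}
f=w-\bar w,\qquad g=\sum_{k\ne0}\frac ik\,(M_{k,N}w_k)\,e^{ik\theta},\\
X=\|\rho f\|,\qquad Y^2=\sum_{k\ne0}k^2\|\varphi_k\|_{L^\infty}^2 .
\end{gather*}
The function $g$ is real. Let $\cE=\sum_{k\ne0}\cE_k$ and $\cD=\sum_{k\ne0}\cD_k$. Then $94X^2\le\cE\le106X^2$, and Proposition \ref{prop:lin} gives
\begin{equation}\label{eq:sum}
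\frac d{dt}\cE+\cD\le2\langle F,100f+g\rangle,\qquad \cD=\kappa\|\nabla f\|^2+\kappa^{1/3}X^2+Y^2 .
\end{equation}

\begin{lemma}\label{lem:nl}
We have
\[
|\langle F,f\rangle|+|\langle F,g\rangle|\lesssim R\,\|\nabla w\|\,XY+R^{1/2}\varepsilon\kappa^{-1/2}\,\cD .
\]
\end{lemma}

\begin{proof}
We use the following bounds:
\begin{gather*}
\|\varphi_\theta\|_{L^\infty_yL^2_\theta}\le Y,\qquad
\|g\|_{L^2_yH^1_\theta}\lesssim X,\qquad
\|\varphi_y\|_{L^2_yH^1_\theta}\lesssim\varepsilon,\\
\|f\|\le RX,\qquad \|f\|_{L^\infty_yL^2_\theta}^2\le RX\|\nabla f\| .
\end{gather*}
The first is Parseval's identity. The second follows from \eqref{eq:Mupper} and the factor $1/k$ in $g$. The third follows from \eqref{eq:elliptic} and \eqref{eq:enstrophy}. The last two follow from $\rho\ge R^{-1}$ and \eqref{eq:agmon}.

The transport of $f$ is orthogonal to $f$, so only the transport of $\bar w$ contributes to $\langle F,f\rangle$. As $\bar w$ does not depend on $\theta$,
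\[
|\langle F,f\rangle|=|\langle\varphi_\theta\bar w_y,f\rangle|
\le\|\varphi_\theta\|_{L^\infty_yL^2_\theta}\|\bar w_y\|\,\|f\|\le R\,\|\nabla w\|\,XY .
\]
Next, $w_\theta=f_\theta$, and an integration by parts in $\theta$ gives
\[
\langle F,g\rangle=\langle\varphi_\theta w_y,g\rangle+\langle f,\partial_\theta(\varphi_yg)\rangle .
\]
Since $H^1(\mathbb S^1)$ embeds in $L^\infty(\mathbb S^1)$,
\[
|\langle\varphi_\theta w_y,g\rangle|\le\|\varphi_\theta\|_{L^\infty_yL^2_\theta}\|w_y\|\,\|g\|_{L^2_yL^\infty_\theta}\lesssim\|\nabla w\|\,XY .
\]
Since $H^1(\mathbb S^1)$ is an algebra,
\[
|\langle f,\partial_\theta(\varphi_yg)\rangle|
\lesssim\|f\|_{L^\infty_yL^2_\theta}\|\varphi_y\|_{L^2_yH^1_\theta}\|g\|_{L^2_yH^1_\theta}
\lesssim R^{1/2}\varepsilon\,X^{3/2}\|\nabla f\|^{1/2}.
\]
To conclude, note that
\[
\kappa^{1/2}X^{3/2}\|\nabla f\|^{1/2}=(\kappa^{1/3}X^2)^{3/4}(\kappa\|\nabla f\|^2)^{1/4}\le\cD. \qedhere
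\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
By \eqref{eq:small}, $R^{1/2}\varepsilon\kappa^{-1/2}\le c_0$. Choose $c_0$ small. Then \eqref{eq:sum}, Lemma \ref{lem:nl} and Young's inequality give
\[
\frac d{dt}\cE+\frac12\cD\le CR^2\|\nabla w\|^2\,\cE .
\]
We have $\cD\ge\kappa^{1/3}\cE/106$. By \eqref{eq:enstrophy} and \eqref{eq:small},
\[
R^2\int_0^\infty\|\nabla w\|^2\,dt\le\frac{R^2\varepsilon^2}{2\kappa}\le c_0^2 .
\]
Gronwall's lemma now yields
\[
\cE(t)\le e^{Cc_0^2}\,e^{-\kappa^{1/3}t/212}\,\cE(0).
\]
Since $94X^2\le\cE\le106X^2$, this is the first bound in \eqref{eq:main}, written in the rescaled variables.
\end{proof}

\appendix

\section{Elementary inequalities}

\begin{lemma}
Let $\phi\in H^1_0(I)$, $k\ne0$ and $a\ge0$. Then
\begin{gather}
\|\rho^a\phi\|_k\le(1+a)\|\phi\|_k,\label{eq:weight}\\
\|\phi\|_{L^\infty}^2\le\|\phi\|\,\|\phi'\|\le\|\phi\|_k^2/(2|k|).\label{eq:agmon}
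\end{gather}
For every $k\in\mathbb Z$, the stream function in \eqref{eq:mode} satisfies
\begin{equation}\label{eq:elliptic}
\max(1,|k|)\,\|\varphi_k\|_k\le\|\rho w_k\| .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:weight} follows from $(\rho^a\phi)'=\rho^a(\phi'+a\phi)$, $\rho\le1$ and $\|\phi\|\le\|\phi\|_k$. For \eqref{eq:agmon}, integrate $(|\phi|^2)'$ from each endpoint and average the two results.

Integration by parts gives $\|\rho\phi\|^2=-\RE\langle\rho\phi,\rho\phi'\rangle$, so $\|\rho\phi\|\le\|\phi'\|$. Thus $\max(1,|k|)\|\rho\phi\|\le\|\phi\|_k$ for every $k$. Now \eqref{eq:elliptic} follows from $\|\varphi_k\|_k^2=-\langle\rho w_k,\rho\varphi_k\rangle$.
\end{proof}

\section{Summation over the angular modes}\label{app:l1}

The quantity $\mathcal M(0)$ in \cite[Theorem 6.5]{AHL} is at least the sum of the $L^2(r\,dr)$ norms of the angular modes of $w(0)$. After rescaling, that theorem is therefore contained in \eqref{eq:enstrophy} and the following statement. Here we sum over the modes as in \cite{AHL}, with Proposition \ref{prop:lin} in place of the resolvent estimates.

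\begin{proposition}
If $\Lambda_0:=\sum_{k\in\mathbb Z}\|\rho w_k(0)\|\le c_0\kappa^{1/2}R^{-1}$, then
\[
\sum_{k\ne0}\|\rho w_k(t)\|\le Ce^{-c\kappa^{1/3}t}\Lambda_0\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
By approximation and Fatou's lemma we may assume $w(0)\in H^1_0$. Then $w\in L^2_{t,\mathrm{loc}}H^2$ and $\partial_tw\in L^2_{t,\mathrm{loc}}L^2$. Take $m=|k|$ and $c=10^{-3}$. Set $E_0=\varepsilon\le\Lambda_0$ and, for $k\ne0$,
\[
E_k(T)^2=\sup_{t\le T}e^{2c\kappa^{1/3}t}\|\rho w_k\|^2+\int_0^Te^{2c\kappa^{1/3}t}\cD_k\,dt .
\]
The regularity of $w$ gives $\sum_kk^2E_k(T)^2<\infty$, so $\Lambda(T)=\sum_kE_k(T)$ is finite and continuous. By Proposition \ref{prop:lin} and \eqref{eq:equiv},
\begin{equation}\label{eq:Ek}
E_k^2\lesssim\|\rho w_k(0)\|^2+\int_0^Te^{2c\kappa^{1/3}t}\,|\RE\langle F_k,p_k\rangle|\,dt\qquad(k\neq0),
\end{equation}
where
\[
F_k=\sum_j\big(ij\varphi_jw_{k-j}'-i(k-j)\varphi_j'w_{k-j}\big).
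\]

We need three bounds. First, by H\"older's inequality,
\begin{equation}\label{eq:interp}
R^{-1}|k|\,\|\rho^{1/4}w_k\|^2\le|k|\,\|\rho w_k\|^{3/2}\|w_k\|^{1/2}\le\kappa^{-1/2}\cD_k .
\end{equation}
Second, $\varphi_0'$ vanishes somewhere in $I$, so $\|\varphi_0'\|_{L^\infty}\le\int_I\rho^2|w_0|\,dy\le E_0$. Third, let $j\ne0$. The Dirichlet Green's function of $\partial_y^2-j^2$ satisfies
\[
|\partial_yG_j(y,z)|=\frac{\cosh(|j|a)\sinh(|j|b)}{\sinh(|j|L)}\le e^{-|j||y-z|},
\]
where $a,b\ge0$ and $a+b=L-|y-z|$. Since $\rho(z)\le\rho(y)^{1/2}e^{|y-z|/2}$, the Cauchy--Schwarz inequality gives
\[
|\varphi_j'|\lesssim\rho^{1/2}|j|^{-1/2}\|\rho w_j\| .
\]

By \eqref{eq:Mupper} we have $\|p_k\|\lesssim R\|\rho w_k\|$ and $\|\rho^{1/4}p_k\|\lesssim\|\rho^{1/4}w_k\|$. For $j\ne0$, it follows that
\[
|\langle j\varphi_jw_{k-j}',p_k\rangle|\lesssim R\,\cD_j^{1/2}\,\|w_{k-j}'\|\,\|\rho w_k\| .
\]
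For $j\ne0,k$, the inequality $|k-j|\le2|j||k|$ and \eqref{eq:interp} give
\begin{align*}
|\langle(k-j)\varphi_j'w_{k-j},p_k\rangle|
&\lesssim\|\rho w_j\|\,|k-j|^{1/2}\|\rho^{1/4}w_{k-j}\|\,|k|^{1/2}\|\rho^{1/4}w_k\|\\
&\le R\kappa^{-1/2}\|\rho w_j\|\,\cD_{k-j}^{1/2}\cD_k^{1/2}.
\end{align*}
For $j=0$, the product $\langle ik\varphi_0'w_k,w_k\rangle$ is purely imaginary. Using $\|w_k\|\le R\|\rho w_k\|$ and \eqref{eq:interp}, we get
\[
|\RE\langle ik\varphi_0'w_k,p_k\rangle|\le6E_0|k|\,\|w_k\|\,\|\rho w_k\|\lesssim R\kappa^{-1/2}E_0\,\cD_k .
\]

Recall from \eqref{eq:enstrophy} that $\kappa\int_0^\infty\|w_0'\|^2dt\le E_0^2$. So each of these terms contributes at most $CR\kappa^{-1/2}E_jE_{k-j}E_k$ to \eqref{eq:Ek}. Therefore
\[
E_k\lesssim\|\rho w_k(0)\|+R\kappa^{-1/2}\sum_jE_jE_{k-j}.
\]
Summing over $k$ gives $\Lambda\le C_1\Lambda_0+C_1R\kappa^{-1/2}\Lambda^2$ with an absolute constant $C_1\ge2$. Since $\Lambda(0)\le2\Lambda_0$, continuity gives $\Lambda(T)\le2C_1\Lambda_0$ for all $T$, provided $4C_1^2c_0<1$.
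\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} X. An, T. He and T. Li, {\it Nonlinear asymptotic stability and transition threshold for 2D Taylor--Couette flows in Sobolev spaces}, arXiv:2306.13562. Theorem numbers refer to the arXiv version.

\bibitem{AB} R. Arbon and J. Bedrossian, {\it Quantitative hydrodynamic stability for Couette flow on unbounded domains with Navier boundary conditions}, arXiv:2404.02412.

\bibitem{BGM} J. Bedrossian, P. Germain and N. Masmoudi, {\it Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions}, Bull. Amer. Math. Soc. 56 (2019), 373--414.

\bibitem{BHIW} J. Bedrossian, S. He, S. Iyer and F. Wang, {\it Stability threshold of nearly-Couette shear flows with Navier boundary conditions in 2D}, arXiv:2311.00141.

\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang, {\it The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018), 2051--2075.

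\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, {\it Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183.

\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, {\it Stability of Couette flow for 2D Boussinesq system with vertical dissipation}, J. Funct. Anal. 281 (2021), 109255.

\bibitem{Kato} T. Kato, {\it Smooth operators and commutators}, Studia Math. 31 (1968), 535--546.

\bibitem{LZZ} T. Li, P. Zhang and Y. Zhang, {\it Nonlinear asymptotic stability of 2D Taylor--Couette flow in the exterior disk}, arXiv:2503.20253.

\bibitem{LWW} Y. Li, G. Wang and T. Wu, {\it Nonlinear stability of Taylor--Couette flows with heat buoyancy}, arXiv:2603.22936.

\bibitem{MZ1} N. Masmoudi and W. Zhao, {\it Enhanced dissipation for the 2D Couette flow in critical space}, Comm. Partial Differential Equations 45 (2020), 1682--1701.

\bibitem{MZ2} N. Masmoudi and W. Zhao, {\it Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 245--325.

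\bibitem{Temam} R. Temam, {\it Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
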